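\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}

\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\eps{\varepsilon}
\def\vx{\vec{x}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A short proof of the It\^o-Schr\"odinger limit for paraxial waves
in media with long-range correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the paraxial wave equation in a stationary and isotropic random
medium with long-range correlations. Borcea, Garnier and S{\o}lna found that,
at high frequency, the travel time along the beam axis behaves like a
fractional Brownian motion, while the wave observed in the frame of this
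travel time converges to the solution of an It\^o-Schr\"odinger equation
driven by a standard Brownian field. We give a short and self-contained proof.
The medium enters the equation only through an accumulated phase. One Gaussian
integration by parts shows that this phase converges to the Brownian field,
and one $L^2$ inequality shows that the wave depends continuously on it. The
result then follows from the continuous mapping theorem. The proof needs no
mixing rate, martingale problem or hierarchy of moment equations, and it
treats all frequencies at once.
\end{abstract}

\begin{keywords}
Paraxial wave equation, It\^o-Schr\"odinger equation, long-range correlations,
phase screens.
\end{keywords}

\begin{AMS}
35R60, 60F17, 60H15.
\end{AMS}

\section{Introduction}
\label{sect:Intro}

The paraxial wave equation is the usual model for a narrow beam that travels a
long distance through a weakly heterogeneous medium. If the medium
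decorrelates quickly along the beam, its effect can be replaced at high
frequency by that of a white noise. This leads to the It\^o-Schr\"odinger
equation \cite{DP,FS,GS}. If the correlations are not integrable, a fractional
noise may appear instead \cite{GP}.

Borcea, Garnier and S{\o}lna \cite{BGS} studied an isotropic medium in which
the fluctuation $\mu$ of the squared index of refraction has the power
spectral density
\begin{equation}
\mathbb{S}(\vec\kappa)=\chi_\alpha\,{\bf 1}_{(0,l_o^{-1})}(|\vec\kappa|)\,
|\vec\kappa|^{-2-\alpha},\qquad \vec\kappa\in\RR^3,\quad \alpha\in(0,1).
\label{eq:spectrum}
\end{equation}
Its covariance decays like the distance to the power $\alpha-1$. They found
that the long-range correlations show up only in the travel time along the
axis, which becomes a fractional Brownian motion
\cite[Proposition 3.1]{BGS}. Once that travel time is removed, the wave
converges to the solution of an It\^o-Schr\"odinger equation with noise that
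is white in range \cite[Proposition 3.2]{BGS}. The second statement is their
main result. Its proof rests on the perturbed test function analysis of
Fannjiang and S{\o}lna \cite{FS}.

We prove both statements directly. The potential acts on the wave through its
integral in range, a phase $W^\eps$, and we show that the wave is a continuous
function $\Psi(W^\eps)$ of this phase. The limit theorem for the wave is
thereby reduced to a central limit theorem for $W^\eps$, in which no wave
appears. That theorem is short because the transverse derivatives of any
smooth isotropic covariance on $\RR^3$ are integrable in range, however slowly
the covariance itself decays.

Several of the ingredients are known. Removing a multiplicative noise by a
change of phase is an instance of the Doss--Sussmann transformation
\cite{Doss,Sussmann}. It was applied to Schr\"odinger equations with spatially
decaying noise by Pinaud \cite{Pinaud} and by Barbu, R\"ockner and Zhang
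\cite{BRZ}. Our approximate solutions come from the phase screen method,
analyzed by Bal and Nair \cite{BN}. Proving a central limit theorem by
Gaussian integration by parts in the characteristic function goes back to
Nualart and Ortiz-Latorre \cite{NO}, and Nourdin and Nualart \cite{NN} used
integration by parts for tightness. For the travel time we follow Taqqu
\cite{Taqqu}. What we add is the continuity argument of subsections
\ref{sect:Map} and \ref{sect:Admissible}, which works for a noise that does
not decay in space, and the observation that isotropy makes the integration by
parts work in spite of the long-range correlations.

Section \ref{sect:Formulation} describes the equation and the medium. The two
limit theorems are stated in section \ref{sect:Asymptotic}, which also
contains the proof for the travel time. The proof for the wave is in section
\ref{sect:Proof}. We compare it with the earlier ones in section
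\ref{sect:Comparison} and summarize in section \ref{sect:Summary}.

\section{Mathematical formulation}
\label{sect:Formulation}

We write $\vx=(X,z)$, with cross-range $X\in\RR^2$ and range $z$. The symbols
$\nabla$, $\Delta$, $\partial_j$ and $\partial^\beta$ refer to derivatives in
$X$ only. The frequency is $\Omega\in\RR$ and the wavenumber is
$k=\Omega/c_o$, where $c_o>0$ is the reference speed.

\subsection{The paraxial equation and the travel time frame}
\label{sect:Paraxial}

As in \cite[Section 3]{BGS}, the starting point is the scaled equation for the
envelope $\varphi^\eps(\Omega,X,z)$,
\[
\Big[2ik\,\partial_z+\Delta+\frac{k^2}{\eps}\,
\mu\Big(X,\frac{z}{\eps^2}\Big)\Big]\varphi^\eps=0,\qquad
\varphi^\eps|_{z=0}=\hat F .
\]
The travel time fluctuation on the axis and the wave in its frame are
\[
\cZ^\eps(z)=\frac{\eps}{2}\int_0^{z/\eps^2}\mu(0,s)\,ds,\qquad
\psi^\eps=e^{-ik\cZ^\eps}\varphi^\eps .
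\]
With $\nu(X,z)=\mu(X,z)-\mu(0,z)$ and $L_0=\frac{i}{2k}\Delta$, this wave
satisfies
\begin{equation}
\partial_z\psi^\eps=L_0\psi^\eps+\frac{ik}{2}\,\psi^\eps\,\partial_zW^\eps,
\qquad \psi^\eps|_{z=0}=\hat F,
\label{eq:parax}
\end{equation}
where the accumulated phase is
\[
W^\eps(X,z)=\eps\int_0^{z/\eps^2}\nu(X,s)\,ds .
\]

We work in $\cH=L^2(\RR\times\RR^2,\CC)$, with variables $(\Omega,X)$, inner
product $\la\cdot,\cdot\ra$ and norm $\|\cdot\|$. The source $\hat F\in\cH$ is
arbitrary, and by linearity we take $\|\hat F\|=1$. Let $\cV_n$ be the
subspace of $L^2(\RR,H^2(\RR^2))$ of functions that vanish outside
$\{1/n\le|\Omega|\le n,\ |X|\le n\}$, and let $\cV=\bigcup_n\cV_n$. A
\emph{solution} of \eqref{eq:parax}, or of its limit below, is a process with
paths in $C([0,\infty),\cH)$ and norm at most one that satisfies the equation
when tested against the functions in $\cV$.

\subsection{The random medium}
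\label{sect:Medium}

We assume that $\mu=\Phi(g)$ has mean zero, with $g$ and $\Phi$ as follows.
\begin{itemize}
\item[(H1)] The field $g$ is centered, stationary and Gaussian, with the
isotropic covariance
\[
r(\vx)=\int_0^\infty\sinc(\kappa|\vx|)\,m(d\kappa),
\]
where $m$ is a probability measure on $(0,\infty)$ with moments of all orders.
\item[(H2)] The function $\Phi$ is smooth, and
$|\Phi^{(j)}(x)|\le C_{j,\delta}\,e^{\delta x^2}$ for all $j\ge0$ and
$\delta>0$.
\end{itemize}
Then $\mu$ is smooth, both pathwise and as a function with values in
$L^p(\mathbb{P})$ for every $p<\infty$. We write $\|\cdot\|_p$ for the norm of
that space. The covariance of $\mu$ has the same form as $r$,
\begin{equation}
\Cov_\mu(\vx)=\int_0^\infty\sinc(\kappa|\vx|)\,m_\mu(d\kappa),
\label{eq:covmu}
\end{equation}
where $m_\mu$ is a finite measure with moments of all orders. If $\mu$ has the
power spectral density $\mathbb{S}$, then
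$m_\mu(d\kappa)=(2\pi^2)^{-1}\kappa^2\,\mathbb{S}(\kappa)\,d\kappa$.

In \cite{BGS} the field $\mu$ is asked to have the spectrum
\eqref{eq:spectrum} and to be a smooth and bounded function of a Gaussian
field. Taken literally these two requirements conflict, because such a
function never has a compactly supported spectrum. Our hypotheses allow either
one to be kept. They hold for the Gaussian field with exactly the spectrum
\eqref{eq:spectrum}. They also hold for every smooth and bounded function of a
stationary Gaussian field whose spectrum is radial and has moments of all
orders, as happens when the cutoff in \eqref{eq:spectrum} is replaced by a
rapidly decaying tail. Appendix \ref{ap:A} proves these claims about bounded
functions.

By dominated convergence, $r(\vx)\to0$ as $|\vx|\to\infty$, possibly very
slowly. The transverse derivatives always decay fast.

\begin{lemma}
\label{lem:decay}
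For every multi-index $\beta\ne0$ and every $R>0$ there is a constant $C$ such
that, for $|X|\le R$, $z\in\RR$ and $\kappa>0$,
\[
\big|\partial^\beta\sinc(\kappa|\vx|)\big|\le
C\,\frac{1+\kappa^{2|\beta|}}{1+z^2},\qquad
|\partial^\beta r(X,z)|\le\frac{C}{1+z^2}.
\]
\end{lemma}

\begin{proof}
The function $q(t)=\sinc\sqrt t$ is entire, and
$|q^{(j)}(t)|\le C_j/(1+t)$ for $j\ge1$ and $t\ge0$. By the chain rule,
$\partial^\beta q(\kappa^2|\vx|^2)$ is a combination of the terms
$\kappa^{2j}q^{(j)}(\kappa^2|\vx|^2)$, $1\le j\le|\beta|$, with coefficients
that are polynomials in $X$. The first bound now follows from
$\kappa^2/(1+\kappa^2z^2)\le(1+\kappa^2)/(1+z^2)$. Integrating it against $m$
gives the second.
\end{proof}

\section{Asymptotic analysis}
\label{sect:Asymptotic}

\subsection{The travel time}
\label{sect:Travel}

In this subsection only, we assume in addition that
\begin{equation}
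c_1=\EE[g\,\Phi(g)]\ne0,\qquad
\Cov_\mu(0,z)\sim\frac{C_\alpha}{2\pi^2}\,|z|^{\alpha-1}
\quad\mbox{as }|z|\to\infty,
\label{eq:tail}
\end{equation}
with $\alpha\in(0,1)$ and $C_\alpha>0$. For the spectrum \eqref{eq:spectrum},
the change of variable $s=\kappa|z|$ in \eqref{eq:covmu} gives this tail, with
$C_\alpha=\chi_\alpha\int_0^\infty s^{-\alpha}\sinc(s)\,ds$. For the condition
on $\Phi$, the paper \cite{BGS} refers to \cite{MS}. If $c_1=0$ the limit need
not be Gaussian \cite{MS,Taqqu}.

\begin{proposition}
\label{prop:travel}
Assume {\rm(H1)}, {\rm(H2)} and \eqref{eq:tail}. As $\eps\to0$, the processes
$\cZ^\eps(\eps^{2\alpha/(1+\alpha)}z)$ and $\eps^\alpha\cZ^\eps(z)$ both
converge in distribution in $C([0,\infty),\RR)$ to $C_HB^H(z)$. Here $B^H$ is
a standard fractional Brownian motion, and
\[
H=\frac{1+\alpha}{2},\qquad
C_H=\frac1{2\pi}\sqrt{\frac{C_\alpha}{\alpha(\alpha+1)}} .
\]
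\end{proposition}

\begin{proof}
Both processes equal
$A_\ell(z)=\frac12\ell^{-H}\int_0^{\ell z}\mu(0,s)\,ds$, with
$\ell=\eps^{-1/H}$ and $\ell=\eps^{-2}$, respectively. We use the identity
\[
\int_0^z\!\!\int_0^z|s-s'|^{\alpha-1}\,ds\,ds'
=\frac{2z^{2H}}{\alpha(\alpha+1)} .
\]
Since $|\Cov_\mu(0,z)|\le C|z|^{\alpha-1}$, it gives
$\EE|A_\ell(z)-A_\ell(z')|^2\le C|z-z'|^{2H}$. As $2H>1$, the family is tight
by Kolmogorov's criterion.

Write $\mu=c_1g+\tilde\mu$. The expansion of $\Phi$ in Hermite polynomials
gives $\Cov_\mu=c_1^2r+\Cov_{\tilde\mu}$ and
$|\Cov_{\tilde\mu}|\le r^2\,\EE[\mu^2]$. Since $r\to0$, we get
$c_1^2r(0,z)\sim\Cov_\mu(0,z)$ and $\Cov_{\tilde\mu}(0,z)=o(|z|^{\alpha-1})$.
So the contribution of $\tilde\mu$ to $A_\ell(z)$ tends to zero in
$L^2(\mathbb{P})$. The contribution of $c_1g$ is a centered Gaussian process
with stationary increments, whose variance tends to $C_H^2z^{2H}$.
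\end{proof}

\subsection{The wave in the travel time frame}
\label{sect:Wave}

Let $W$ be the centered Gaussian field with
$\EE[W(X,z)W(X',z')]=\gamma(X,X')\min(z,z')$, where
\begin{equation}
\gamma(X,X')=\pi\int_0^\infty
\big[J_0(\kappa|X-X'|)+1-J_0(\kappa|X|)-J_0(\kappa|X'|)\big]
\frac{m_\mu(d\kappa)}{\kappa}
\label{eq:gamma}
\end{equation}
and $J_0$ is the Bessel function. For the spectrum \eqref{eq:spectrum}, the
measure $\pi\kappa^{-1}m_\mu(d\kappa)$ is
$\frac{\chi_\alpha}{2\pi}\kappa^{-1-\alpha}d\kappa$ on $(0,l_o^{-1})$, so
\eqref{eq:gamma} is the covariance found in \cite{BGS}. The
It\^o-Schr\"odinger equation is
\begin{equation}
d\psi=\frac{i}{2k}\Delta\psi\,dz+\frac{ik}{2}\,\psi\circ dW,\qquad
\psi|_{z=0}=\hat F .
\label{eq:IS}
\end{equation}
Its solutions are required to be adapted to a complete filtration for which
$W$ is a Brownian field. With $\gamma_0(X)=\gamma(X,X)$, the It\^o form of the
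equation is
\begin{equation}
d\la\psi,\phi\ra=-\Big\la\psi,L_0\phi+\frac{k^2}{8}\gamma_0\phi\Big\ra dz
-\Big\la\psi,\frac{ik}{2}\phi\,dW\Big\ra,\qquad\phi\in\cV .
\label{eq:ISweak}
\end{equation}

\begin{theorem}
\label{thm:main}
Assume {\rm(H1)} and {\rm(H2)}. Equations \eqref{eq:parax} and \eqref{eq:IS}
each have an almost surely unique solution, and these solutions conserve the
norm. As $\eps\to0$, $\psi^\eps$ converges in distribution to $\psi$ in
$C([0,\infty),L^2(\RR\times\RR^2,\CC))$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}
\label{sect:Proof}

Let $\cX$ be the space of real functions $w\in C([0,\infty),C^\infty(\RR^2))$
that vanish at $z=0$. We call them phases. Convergence in $\cX$ is locally
uniform convergence of $w$ and of each $\partial^\beta w$, and it makes $\cX$
a Polish space.

\subsection{The limit of the phase}
\label{sect:Phase}

We use two standard facts. Kolmogorov's criterion says that a family of
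continuous random fields on a box in $\RR^d$ is tight if it is tight at one
point and satisfies $\EE|A(x)-A(x')|^p\le C|x-x'|^{d+\delta}$ for some
$p,\delta>0$ \cite[Section 1.4]{Kunita}. The second fact is that a stationary
Gaussian vector process whose covariances tend to zero at infinity is ergodic
(see \cite[Chapter 14]{CFS}).

\begin{proposition}
\label{prop:phase}
The phase $W^\eps$ converges in distribution to $W$ in $\cX$. For $\beta\ne0$
and $p<\infty$,
\begin{equation}
\sup_{X\in\RR^2}\big\|\partial^\beta W(X,z)-\partial^\beta W(X,z')\big\|_p
\le C_{\beta,p}\,|z-z'|^{1/2}.
\label{eq:moments}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Integration by parts.}
For a centered Gaussian vector $(y,\xi)$ we have
$\EE[yP(\xi)]=\sum_l\EE[y\xi_l]\,\EE[\partial_{\xi_l}P(\xi)]$. We apply this
with $y=\partial_jg(\vx)$ and $P=\Phi'(g(\vx))f(Y)$, where
$Y=\sum_n\lambda_n\mu(\vx_n)$ is a finite real combination and $f$ is a
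polynomial or $f(Y)=e^{i\tau Y}$. We have
$\EE[y\,g(\vx')]=\partial_jr(\vx-\vx')$, which vanishes at $\vx'=\vx$.
Therefore
\[
\EE\big[\partial_j\mu(\vx)f(Y)\big]
=\EE\Big[f'(Y)\sum_n\lambda_nK_j(\vx,\vx_n)\Big],
\]
where
\[
K_j(\vx,\vx')=\Phi'(g(\vx))\,\Phi'(g(\vx'))\,\partial_jr(\vx-\vx').
\]
Difference quotients and Riemann sums of $\mu$ and $K_j$ converge in every
$L^p(\mathbb{P})$. So the identity remains true when the point values in $Y$
are replaced by integrals of derivatives, and it can be differentiated and
integrated in $\vx$. Consider
\[
Y=\sum_{n=1}^N\lambda_n\,\eps\int_{I_n/\eps^2}
\partial^{\beta_n}\mu(X_n,s)\,ds,
\]
with bounded intervals $I_n\subset[0,\infty)$ and $\beta_n\neq0$. This is a
general linear combination of increments in $z$ of transverse derivatives of
$W^\eps$. We obtain
\begin{equation}
\EE[Yf(Y)]=\EE[\Gamma f'(Y)],\quad
\Gamma=\sum_{n,l}\lambda_n\lambda_l\,\eps^2
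\int_{I_n/\eps^2}\int_{I_l/\eps^2}K_{nl}(s,s')\,ds'\,ds .
\label{eq:ibp}
\end{equation}
To define $K_{nl}$, write
$\partial^{\beta_n}=\partial^{\beta}\partial_j$ for some $\beta$ and $j$. Then
$K_{nl}(s,s')$ is $\partial_X^{\beta}\partial_{X'}^{\beta_l}K_j(\vx,\vx')$ at
$\vx=(X_n,s)$, $\vx'=(X_l,s')$. Every term in its Leibniz expansion contains a
transverse derivative of $r$, so Lemma \ref{lem:decay} gives
\begin{equation}
\|K_{nl}(s,s')\|_p\le\frac{C}{1+|s-s'|^2}.
\label{eq:K}
\end{equation}
By stationarity, $C$ depends on the points only through $X_n-X_l$.

\emph{Tightness.}
Take $N=1$, $\lambda_1=1$ and $f(Y)=Y^{p-1}$, with $p$ even. H\"older's
inequality in \eqref{eq:ibp}, followed by \eqref{eq:K}, gives
\[
\|Y\|_p^2\le(p-1)\|\Gamma\|_{p/2}\le C|I_1| .
\]
This is \eqref{eq:moments} for $W^\eps$, uniformly in $\eps$. Since $W^\eps$
vanishes on $\{X=0\}$ and on $\{z=0\}$, integration along segments in $X$
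gives, on compact sets and for all $\beta$, including $\beta=0$,
\[
\big\|\partial^\beta W^\eps(X,z)-\partial^\beta W^\eps(X',z')\big\|_p
\le C\big(|X-X'|+|z-z'|^{1/2}\big).
\]
Kolmogorov's criterion with $p=8$ shows that $(W^\eps)$ is tight in $\cX$. The
bound \eqref{eq:moments} passes to every limit point by Fatou's lemma.

\emph{Limit points are Gaussian.}
For fixed $t$, the process $s\mapsto K_{nl}(s,s+t)$ is stationary and ergodic.
Indeed, it is a function of finitely many processes
$\partial^\beta g(X_n,\cdot)$, whose covariances tend to zero. Put $s'=s+t$ in
\eqref{eq:ibp}. For fixed $t$, the variable $s$ runs over an interval of
length $\eps^{-2}|I_n\cap I_l|+O(|t|)$. The $L^1$ ergodic theorem in $s$, and
dominated convergence in $t$ by \eqref{eq:K}, give
\[
\Gamma\longrightarrow\sigma^2=\sum_{n,l}\lambda_n\lambda_l\,|I_n\cap I_l|
\int_\RR\EE[K_{nl}(0,t)]\,dt\qquad\mbox{in }L^1(\mathbb{P}).
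\]
By \eqref{eq:ibp},
\[
\frac{d}{d\tau}\EE[e^{i\tau Y}]=-\tau\,\EE[\Gamma e^{i\tau Y}]
=-\tau\sigma^2\,\EE[e^{i\tau Y}]+O\big(|\tau|\,\|\Gamma-\sigma^2\|_1\big),
\]
so $\EE[e^{i\tau Y}]\to e^{-\sigma^2\tau^2/2}$. Thus the gradient of any limit
point is a centered Gaussian field. So is the limit point itself, because it
vanishes at $X=0$.

\emph{The covariance.}
With $S_\kappa(X,t)=\sinc(\kappa|(X,t)|)$, the covariance
$\EE[\nu(X,0)\nu(X',t)]$ is the integral against $m_\mu$ of
\[
S_\kappa(X-X',t)+S_\kappa(0,t)-S_\kappa(X,t)-S_\kappa(X',t).
\]
By Lemma \ref{lem:decay} this expression is $O((1+\kappa^2)/(1+t^2))$, so it
is integrable in $(\kappa,t)$. Hence
\[
\EE[W^\eps(X,z)W^\eps(X',z')]\longrightarrow
\min(z,z')\int_\RR\EE[\nu(X,0)\nu(X',t)]\,dt,
\]
and we may integrate first in $t$. Averaging plane waves over the sphere gives
$S_\kappa(X,t)=\frac12\int_{-1}^1J_0(\kappa|X|\sqrt{1-u^2})e^{i\kappa tu}du$.
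By Fourier inversion, the improper integral of $S_\kappa(X,t)$ over $t$ is
$\pi\kappa^{-1}J_0(\kappa|X|)$, which gives \eqref{eq:gamma}. The moment
bounds imply uniform integrability, so every limit point has this covariance
and has the law of $W$.
\end{proof}

\subsection{The wave as a function of the phase}
\label{sect:Map}

This subsection is deterministic. For a phase $w$, let $M_w$ be the unitary
operator of multiplication by $e^{ikw/2}$, and let
\begin{equation}
L_w=M_w^{-1}L_0M_w=L_0-\frac12\nabla w\cdot\nabla-\frac14\Delta w
-\frac{ik}{8}|\nabla w|^2 .
\label{eq:L}
\end{equation}
This operator is skew-symmetric on $\cV$ and contains no derivative of $w$ in
$z$. We say that $\psi\in C([0,\infty),\cH)$ is a \emph{wave with phase} $w$
if $\|\psi(z)\|\le1$ and $v=M_w^{-1}\psi$ solves $\partial_zv=L_wv$ weakly,
that is,
\begin{equation}
\la v(z),\phi\ra=\la\hat F,\phi\ra-\int_0^z\la v,L_w\phi\ra\,ds,
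\qquad\phi\in\cV .
\label{eq:weak}
\end{equation}

A \emph{trial path} on $[0,T]$ is a function $\phi\in C([0,T],\cV_n)$, for
some $n$, that is piecewise $C^1$ in $\cH$ and satisfies $\|\phi(z)\|\le1$.
Its \emph{residual} is
\[
\cE_T(w,\phi)=\|\phi(0)-\hat F\|+\int_0^T\|\partial_z\phi-L_w\phi\|\,dz .
\]
Because $\phi$ has compact support, both $\cE_T(w,\phi)$ and
$M_w\phi\in C([0,T],\cH)$ are continuous functions of $w\in\cX$. We call $w$
\emph{admissible} if $\inf_\phi\cE_T(w,\phi)=0$ for every integer $T$. This
infimum is upper semicontinuous in $w$, so the set $\cA$ of admissible phases
is Borel.

\begin{proposition}
\label{prop:map}
For $w\in\cA$ there is exactly one wave $\Psi(w)$ with phase $w$. It has norm
one at every range, and for every trial path
\begin{equation}
\sup_{z\le T}\|\Psi(w)-M_w\phi\|^2\le2\,\cE_T(w,\phi).
\label{eq:compare}
\end{equation}
The map $\Psi:\cA\to C([0,\infty),\cH)$ is continuous.
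\end{proposition}

\begin{proof}
Let $M_wv$ be any wave with phase $w$ on $[0,T]$, and let $\phi$ be a trial
path. Taking difference quotients and using \eqref{eq:weak}, we find
$\frac{d}{dz}\la v,\phi\ra=\la v,\partial_z\phi-L_w\phi\ra$. Since
$\|v\|\le1=\|\hat F\|$, this gives
$\mathrm{Re}\,\la v,\phi\ra\ge1-\cE_T(w,\phi)$, and so
\[
\|v-\phi\|^2\le2-2\,\mathrm{Re}\,\la v,\phi\ra\le2\,\cE_T(w,\phi).
\]
This proves \eqref{eq:compare} for any wave, and hence uniqueness.

For existence, choose trial paths $\phi_j$ with residuals
$\cE_j=\cE_T(w,\phi_j)\to0$. The skew-symmetry of $L_w$ gives
\[
\|\phi_j(z)-\phi_l(z)\|\le\cE_j+\cE_l,\qquad\|\phi_j(z)\|\ge1-\cE_j .
\]
Thus $\phi_j$ converges in $C([0,T],\cH)$ to a path $v$ of norm one. Each
$\phi_j$ satisfies \eqref{eq:weak} up to an error $O(\cE_j)$, so $v$ satisfies
it exactly. By uniqueness, the paths obtained for different $T$ agree.

Finally, let $w_j\to w$ in $\cA$. Applying \eqref{eq:compare} to $w_j$ and to
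$w$ with the same trial path, we get
\[
\limsup_{j\to\infty}\,\sup_{z\le T}\|\Psi(w_j)-\Psi(w)\|
\le2\sqrt{2\,\cE_T(w,\phi)} .
\]
The infimum of the right-hand side over $\phi$ is zero.
\end{proof}

\subsection{The random phases are admissible}
\label{sect:Admissible}

To build trial paths, we solve the equation exactly for a simpler phase and
cut the solution off in space. For the Brownian field, the simpler phase is a
step function of $z$.

\begin{proposition}
\label{prop:admissible}
Almost surely $W\in\cA$, and $\Psi(W)$ is adapted to the completed filtration
of $W$. For each $\eps>0$, almost surely $W^\eps\in\cA$.
\end{proposition}

\begin{proof}
Fix $T$ and $G\in C_c^\infty((\RR\setminus\{0\})\times\RR^2)$ with
$\|G\|\le1$. Such functions approximate $\hat F$ in $\cH$. Constants below may
depend on $T$ and $G$. All functions have the same frequency support as $G$,
and there $k$ and $1/k$ are bounded. Let $\zeta_R(X)=\zeta(X/R)$, where
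$\zeta$ is smooth, $0\le\zeta\le1$, $\zeta=1$ for $|X|\le1$ and $\zeta=0$ for
$|X|\ge2$. We take $R\ge1$ so large that $\zeta_RG=G$.

Suppose that $y=M_{\bar w}^{-1}u$ solves $\partial_zy=L_{\bar w}y$ for some
function $\bar w$. Set $\phi=\zeta_Ry$ and $D=w-\bar w$. Since
$L_w=M_{\bar w}^{-1}L_DM_{\bar w}$, we have
\[
\partial_z\phi-L_w\phi=M_{\bar w}^{-1}\big[\zeta_RL_0u-L_D(\zeta_Ru)\big].
\]
By \eqref{eq:L} the second derivatives of $u$ cancel, and pointwise
\begin{equation}
|\partial_z\phi-L_w\phi|\le C\,{\bf 1}_{\{|X|\le2R\}}
\big(R^{-1}+|\nabla D|+|\nabla D|^2+|\Delta D|\big)\big(|u|+|\nabla u|\big).
\label{eq:residual}
\end{equation}

\emph{The Brownian phase.}
Let $w=W$, $0<h\le1$ and $z_n=nh$. On $[z_n,z_{n+1})$ set
$\bar w(z)=W(z_n)$. Define $u$ by the phase screen recursion: $u(0)=G$, and
\[
u(z)=e^{(z-z_n)L_0}u(z_n)\ \mbox{ on }[z_n,z_{n+1}),\qquad
u(z_{n+1})=e^{ik\xi_n/2}u(z_{n+1}^-),
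\]
where $\xi_n=W(z_{n+1})-W(z_n)$. Then $y=M_{\bar w}^{-1}u$ is continuous, has
norm $\|G\|$, and solves $\partial_zy=L_{\bar w}y$ between the points $z_n$.

Free propagation preserves Sobolev norms. The increment $\xi_n$ is independent
of $u(z_{n+1}^-)$, and by \eqref{eq:moments} the moments of its derivatives
are bounded uniformly in $X$. By induction, $u$ has a finite second moment in
$L^2(\RR,H^2(\RR^2))$, so $\phi=\zeta_Ry$ is almost surely a trial path.
Because $\nabla\xi_n$ is centered, the cross term vanishes in
\[
\EE\|\nabla u(z_{n+1})\|^2
=\EE\Big\|\nabla u(z_{n+1}^-)+\frac{ik}{2}u(z_{n+1}^-)\nabla\xi_n\Big\|^2
\le\EE\|\nabla u(z_n)\|^2+Ch .
\]
Hence $\EE\|\nabla u(z)\|^2\le C$ on $[0,T]$, uniformly in $h$. For
$z\in[z_n,z_{n+1})$, the increment $D(z)=W(z)-W(z_n)$ is independent of
$u(z)$. So \eqref{eq:residual} and \eqref{eq:moments} give
$\EE\|\partial_z\phi-L_W\phi\|^2\le C(R^{-2}+h)$, and
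\[
\EE\big[\cE_T(W,\phi)\big]\le\|G-\hat F\|+C\big(R^{-1}+h^{1/2}\big).
\]
We make the right-hand side arbitrarily small by choosing first $G$, and then
$R$ and $h$. Thus $W\in\cA$ almost surely. These trial paths are adapted, and
by \eqref{eq:compare} the processes $M_W\phi$ approximate $\Psi(W)$ in
probability. Therefore $\Psi(W)$ is adapted.

\emph{The phase at fixed $\eps$.}
This part serves only to solve \eqref{eq:parax}, and its constants may depend
on $\eps$. Let $w=W^\eps$ and $\bar w=\zeta_{2R}w$. Let $u$ solve
\[
\partial_zu=L_0u+\frac{ik}2(\partial_z\bar w)u,\qquad u(0)=G .
\]
The potential is real, smooth and compactly supported in $X$, so the Duhamel
series converges in $L^2(\RR,H^2(\RR^2))$ and $\|u\|=\|G\|$. Differentiating
the equation in $X$ gives $\|\nabla u\|\le C(1+N_R)$, where $N_R$ is the
supremum of $|\partial_zw|+|\nabla\partial_zw|$ over $|X|\le4R$, $z\le T$.
Cover this disk by $O(R^2)$ unit squares. The stationarity of $\mu$ and the
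Sobolev embedding give $\EE[N_R^4]\le CR^2$. Since $D=0$ for $|X|\le2R$, the
bound \eqref{eq:residual} yields
$\EE[\cE_T(w,\phi)]\le\|G-\hat F\|+CR^{-1/2}$. We conclude as before.
\end{proof}

\subsection{Identification of the limit}
\label{sect:End}

It remains to check that waves, as defined by \eqref{eq:weak}, are the
solutions of our two equations. We use It\^o's formula for Hilbert space
valued processes \cite[Chapter 4]{DZ}.

\begin{lemma}
\label{lem:ito}
Let $\psi$ be an adapted process with paths in $C([0,\infty),\cH)$ and
$\|\psi(z)\|\le1$. It solves \eqref{eq:IS} if and only if it is almost surely
a wave with phase $W$. Likewise, the solutions of \eqref{eq:parax} are the
waves with phase $W^\eps$.
\end{lemma}

\begin{proof}
Fix $\phi\in\cV_n$. On the disk $|X|<n$, the field $W$ is a Wiener process in
the Sobolev space $H^4$, which embeds in $C^2$. The maps
$w\mapsto M_w^{\pm1}\phi$ are smooth from this space to $\cV_n$, with
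derivatives that are bounded on bounded sets. So
$\eta_\pm=M_W^{\pm1}\phi$ satisfies, in $\cV_n$,
\[
d\eta_\pm=\pm\frac{ik}{2}\eta_\pm\,dW-\frac{k^2}{8}\gamma_0\eta_\pm\,dz .
\]
Let $v=M_W^{-1}\psi$. Equation \eqref{eq:ISweak} describes $\psi$, and
\eqref{eq:weak} describes $v$, as an It\^o process in the dual of $\cV_n$. We
may therefore apply the product rule to their pairings with $\eta_\pm$.

Suppose that \eqref{eq:ISweak} holds, and differentiate
$\la v,\phi\ra=\la\psi,\eta_+\ra$. The two stochastic integrals cancel. The
two terms $-\la\psi,\frac{k^2}{8}\gamma_0\eta_+\ra dz$ cancel against the
cross variation $\la\psi,\frac{k^2}{4}\gamma_0\eta_+\ra dz$. What remains is
$-\la\psi,L_0\eta_+\ra dz=-\la v,L_W\phi\ra dz$. This is \eqref{eq:weak}, and
one null set serves for all $\phi$ because each $\cV_n$ is separable.

Conversely, suppose that \eqref{eq:weak} holds. Then $v$ has no martingale
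part, and
\[
d\la\psi,\phi\ra=d\la v,\eta_-\ra=-\la v,L_W\eta_-\ra\,dz+\la v,d\eta_-\ra,
\]
which is \eqref{eq:ISweak}. For $W^\eps$, which is $C^1$ in $z$, the same
calculation applies with the ordinary product rule and without the terms in
$\gamma_0$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. By Propositions
\ref{prop:map} and \ref{prop:admissible} and Lemma \ref{lem:ito}, the unique
solutions of \eqref{eq:parax} and \eqref{eq:IS} are
\[
\psi^\eps=\Psi(W^\eps),\qquad\psi=\Psi(W),
\]
and they have norm one. By Proposition \ref{prop:phase}, $W^\eps$ converges in
distribution to $W$ in $\cX$. All their laws are carried by $\cA$, so the
convergence also holds in $\cA$ with the induced topology. Since $\Psi$ is
continuous on $\cA$, the process $\psi^\eps$ converges in distribution to
$\psi$ in $C([0,\infty),\cH)$. $\Box$

\section{Comparison with the earlier proofs}
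\label{sect:Comparison}

The proof in \cite{BGS} starts from the fixed frequency theorem of \cite{FS}.
That theorem is proved by constructing three correctors of a test function,
establishing tightness in a Skorokhod space with the weak $L^2$ topology, and
solving a martingale problem whose uniqueness is studied through the equations
for the moments of all orders. In \cite{BGS} the result is then extended to
several frequencies, tightness is argued again for the broadband field, and
the topology is strengthened twice. In the proof above, the single inequality
\eqref{eq:compare} gives uniqueness and strong, locally uniform convergence
for all frequencies together. Tightness is needed only for the explicit
integral $W^\eps$.

The hypotheses are also easier to verify. The theorem in \cite{FS} is stated
for a potential that is stationary in $X$ and has an integrable maximal
correlation coefficient in $z$. The potential $\nu$ is not stationary in $X$,
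and the integrability of its covariance does not imply the second condition.
In fact, with the spectrum \eqref{eq:spectrum} it is analytic in $z$ in mean
square. Its past then determines its future, and its maximal correlation
coefficient is identically one. We use only Lemma \ref{lem:decay} and
ergodicity.

Other derivations of the It\^o-Schr\"odinger equation concern media with
short-range correlations. They use diffusion approximation for the moments of
the wave \cite{GS}, or Duhamel expansions to all orders in a Gaussian medium
\cite{BN}. The phase screen estimates in \cite{BN} are quantitative and
uniform in the correlation length. We get no rate of convergence, but we need
to estimate the scheme only for the Brownian field, where independence reduces
the work to one second moment. The propagator for the transformed equation is
constructed in \cite{Pinaud} by Kato's theory, for phases in a global Sobolev
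space. That assumption excludes $W$, whose gradient is stationary in $X$.

\section{Summary}
\label{sect:Summary}

We proved the two limit theorems of \cite{BGS} for a smooth function of an
isotropic Gaussian field. The limit for the travel time depends on the tail of
the covariance. The limit for the wave in the travel time frame needs no
assumption on that tail, because the wave is a continuous function of a phase
that involves only the transverse derivatives of the medium. In particular,
Theorem \ref{thm:main} also covers the spectra with a finite outer scale and
$\alpha\in(0,1)\cup(1,2)$ that are considered in \cite{BGS}.

\appendix
\section{Bounded functions of a Gaussian field}
\label{ap:A}

This appendix justifies the discussion of the hypotheses in subsection
\ref{sect:Medium}. It is not used in the proofs of the limit theorems.

Let $g$ be any continuous, centered, stationary Gaussian field with unit
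variance, covariance $r$ and spectral measure $\rho$ on $\RR^3$. Let $\Phi$ be
smooth and bounded. Suppose that $\mu=\Phi(g)$ is centered and nonzero, and
that it has a radial power spectral density with moments of all orders. We
show that (H1) and (H2) hold, and that the density does not have compact
support.

Let $c_n$ be the coefficients of $\Phi$ in the orthonormal Hermite basis. The
covariance and the spectral measure of $\mu$ are
\[
\Cov_\mu=\sum_{n\ge1}c_n^2\,r^n,\qquad
\rho_\mu=\sum_{n\ge1}c_n^2\,\rho^{*n}.
\]
The function $t\mapsto\sum c_n^2t^n$ takes each value at most countably often
on $[-1,1]$. Since $\Cov_\mu$ is radial and $r$ is continuous, $r$ is constant
on spheres. The formula for $\rho_\mu$ shows that $\rho$ has no atom at the
origin and has moments of all orders. This is (H1).

By Jensen's inequality,
$\int|\vec\kappa|^{2j}d\rho^{*n}\ge(n\int|\vec\kappa|^2d\rho)^j$. Hence
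$\sum c_n^2n^j<\infty$ for every $j$, which means that all derivatives of
$\Phi$ are square integrable for the Gaussian measure. The Sobolev inequality
on $[x,x+1]$ then gives $\sup_{[x,x+1]}|\Phi^{(n)}|\le C_ne^{x^2}$. The
Landau--Kolmogorov inequality on the same interval interpolates between this
bound and the bound on $\Phi$, and gives
$|\Phi^{(j)}(x)|\le C_{j,n}\,e^{jx^2/n}$ for $n>j$. This is (H2).

Finally, $\Phi$ is not a polynomial, so infinitely many $c_n$ are nonzero. If
$\vec\kappa\ne0$ is in the support of $\rho$, then $n\vec\kappa$ is in the
support of $\rho_\mu$ for each such $n$. That support is therefore unbounded.

\begin{thebibliography}{99}

\bibitem{BN} G.~Bal and A.~Nair, \emph{Splitting algorithms for paraxial and
It\^o-Schr\"odinger models of wave propagation in random media},
arXiv:2503.00633, 2025.

\bibitem{BRZ} V.~Barbu, M.~R\"ockner, and D.~Zhang, \emph{Stochastic nonlinear
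Schr\"odinger equations with linear multiplicative noise: rescaling approach},
J. Nonlinear Sci., 24 (2014).

\bibitem{BGS} L.~Borcea, J.~Garnier, and K.~S{\o}lna, \emph{Paraxial wave
propagation in random media with long-range correlations}, SIAM J. Appl.
Math., 83 (2023); arXiv:2205.04451.

\bibitem{CFS} I.~P. Cornfeld, S.~V. Fomin, and Ya.~G. Sinai, \emph{Ergodic
Theory}, Springer, 1982.

\bibitem{DZ} G.~Da~Prato and J.~Zabczyk, \emph{Stochastic Equations in
Infinite Dimensions}, Cambridge University Press, 1992.

\bibitem{DP} D.~A. Dawson and G.~C. Papanicolaou, \emph{A random wave
process}, Appl. Math. Optim., 12 (1984).

\bibitem{Doss} H.~Doss, \emph{Liens entre \'equations diff\'erentielles
stochastiques et ordinaires}, Ann. Inst. H. Poincar\'e Sect. B, 13 (1977).

\bibitem{FS} A.~C. Fannjiang and K.~S{\o}lna, \emph{Scaling limits for beam
wave propagation in atmospheric turbulence}, Stoch. Dyn., 4 (2004);
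arXiv:math-ph/0305024.

\bibitem{GS} J.~Garnier and K.~S{\o}lna, \emph{Coupled paraxial wave equations
in random media in the white-noise regime}, Ann. Appl. Probab., 19 (2009).

\bibitem{GP} C.~Gomez and O.~Pinaud, \emph{Fractional white-noise limit and
paraxial approximation for waves in random media}, Arch. Ration. Mech. Anal.,
226 (2017).

\bibitem{Kunita} H.~Kunita, \emph{Stochastic Flows and Stochastic Differential
Equations}, Cambridge University Press, 1990.

\bibitem{MS} R.~Marty and K.~S{\o}lna, \emph{A general framework for waves in
random media with long-range correlations}, Ann. Appl. Probab., 21 (2011).

\bibitem{NN} I.~Nourdin and D.~Nualart, \emph{The functional Breuer--Major
theorem}, Probab. Theory Related Fields, 176 (2020).

\bibitem{NO} D.~Nualart and S.~Ortiz-Latorre, \emph{Central limit theorems for
multiple stochastic integrals and Malliavin calculus}, Stochastic Process.
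Appl., 118 (2008).

\bibitem{Pinaud} O.~Pinaud, \emph{A note on stochastic Schr\"odinger equations
with fractional multiplicative noise}, J. Differential Equations, 256 (2014);
arXiv:1303.7442.

\bibitem{Sussmann} H.~J. Sussmann, \emph{On the gap between deterministic and
stochastic ordinary differential equations}, Ann. Probab., 6 (1978).

\bibitem{Taqqu} M.~S. Taqqu, \emph{Weak convergence to fractional Brownian
motion and to the Rosenblatt process}, Z. Wahrsch. Verw. Gebiete, 31 (1975).

\end{thebibliography}

\end{document}
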